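\documentclass{amsart}

\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\sSet}{s\mathrm{Set}}
\newcommand{\Cati}{\mathrm{Cat}_\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\pt}{\mathrm{pt}}
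\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cof}{\textup{-cof}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rlp}{rlp}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Model structures on presheaves and simplicial objects]{Model structures on $\infty$-categories of presheaves and of simplicial objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazel-Gee proved that the boundary and horn inclusions generate a proper model structure on the $\infty$-category of simplicial spaces. We generalize this theorem in two directions. First, every cofibrantly generated model structure on simplicial sets whose cofibrations are the monomorphisms extends to simplicial spaces with the same generators, and every cofibrantly generated model structure with Mazel-Gee's cofibrations arises in this way. In particular, we obtain the Joyal model structure on simplicial spaces that he predicted. More generally, a cofibrantly generated model structure with monic cofibrations on any category of presheaves extends to presheaves of spaces, with weak equivalences created by a left adjoint, exactly when it is \textit{regular}. Second, we construct a Kan--Quillen model structure on the simplicial objects of \textit{any} presentable $\infty$-category. We determine when it is proper and, for compact generators, when the horn inclusions suffice.
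\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Simplicial spaces as presentations}

A simplicial set usually stands in for something else: a space if we use the Kan--Quillen model structure, or an $\infty$-category if we use Joyal's. Simplicial spaces are put to the same two uses, by way of the geometric realization functor $|{-}| : \sS \to \Spc$ and the associated $\infty$-category functor $\ac : \sS \to \Cati$. Mazel-Gee showed that the first of these functors is still governed by the combinatorics of simplicial sets. His theorem \cite[Theorem 4.4]{MG} says that
\[ I_\KQ = \{ \partial\Delta^n \to \Delta^n \}_{n \geq 0} \qquad \text{and} \qquad J_\KQ = \{ \Lambda^n_i \to \Delta^n \}_{n \geq 1,\ 0 \leq i \leq n} \]
generate a proper model structure $\sS_\KQ$ on the \textit{$\infty$-category} $\sS$, with weak equivalences created by $|{-}|$. In \cite[\S 2.3]{MG} he proposed several variants. These include a Joyal model structure on $\sS$, a Kan--Quillen model structure on simplicial spectra, and two Kan--Quillen model structures on $\sS$ with more cofibrations.

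The theorem has two ingredients, namely a model structure on presheaves of sets and an $\infty$-category of coefficients. The goal of this paper is to let both of them vary.

\begin{enumerate}

\item Let $A$ be a small category, and let $I$ and $J$ be sets of monomorphisms generating a model structure on the category $\Ahat$ of presheaves of sets. Call it \bit{regular} if each presheaf is the homotopy colimit of the representables mapping to it. We prove that \textit{the same sets} generate a model structure on the $\infty$-category $\cP(A)$ of presheaves of spaces, with weak equivalences created by a left adjoint, if and only if the original model structure is regular (Theorem \ref{thm:extend}).

When $A$ is an Eilenberg--Zilber category, such as $\Delta$ or $\Theta_n$, and the cofibrations are all the monomorphisms, regularity is automatic. We then obtain a classification of all cofibrantly generated model structures on $\cP(A)$ with the corresponding cofibrations (Theorem \ref{thm:classify}).

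\item Let $\cC$ be any presentable $\infty$-category, and let $\cG$ be a sufficiently large set of objects. We prove that the maps $g \odot \partial\Delta^n \to g \odot \Delta^n$ (for $g \in \cG$) generate the cofibrations of a model structure on $s\cC$ whose weak equivalences are created by $|{-}| : s\cC \to \cC$ (Theorem \ref{thm:coeff}). It is proper if and only if geometric realizations in $\cC$ are stable under pullback. When the objects of $\cG$ are compact, the horn inclusions generate its acyclic cofibrations if and only if these objects are projective.

\end{enumerate}

Each of these results contains Mazel-Gee's theorem, and together they supply all of the variants listed above. As a concrete illustration, we find that a simplicial space has fillers for inner horns if and only if the map to its associated complete Segal space has the right lifting property against $I_\KQ$ (Corollary \ref{cor:joyal}). We also show by example that a model structure which is not regular may fail to extend at all (Proposition \ref{prop:counter}).

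The main input is Lemma \ref{lem:key}: a map of presheaves of spaces which lifts against a set of monomorphisms of $\Ahat$ is a \textit{geometric realization} of maps of $\Ahat$ which lift against that same set. This replaces the subdivision arguments of \cite[\S\S 5--8]{MG}, which are specific to the homotopy theory of spaces.

\subsection{Relation to existing literature}

The closest earlier results known to us are the following.

\begin{itemize}

\item Clough \cite[Proposition 4.4.20]{Clo} generalized Mazel-Gee's model structure from $\Delta$ to any local test category $A$. There the weak equivalences are still created by $\colim : \cP(A) \to \Spc$. This is one case of Theorem \ref{thm:extend}; see Example \ref{ex:test}.

\item Oldervoll \cite{Old} proved that quasi-unital \textit{semi}-simplicial spaces with inner horn fillers model $\infty$-categories. He interprets his construction as a weak model structure, and he expects that his methods can confirm Mazel-Gee's prediction. Corollary \ref{cor:joyal} confirms it by a different method. The model structure of Moser--Nuiten \cite{MN}, whose fibrant objects are the Segal spaces, is a different one and lives on the 1-category of bisimplicial sets.

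\item Lurie \cite[\S A.5]{SAG} studies Kan fibrations of simplicial objects in an $\infty$-topos. These are defined by \textit{local} lifting conditions, and no model structure is constructed. The effective model structure of \cite{GHSS} concerns simplicial objects in countably lextensive 1-categories.

\item Dugger \cite{Dug} and Rezk--Schwede--Shipley \cite{RSS} localize the Reedy model structure at the realization equivalences. The $\infty$-categorical counterpart of their construction has every map a cofibration, so that its acyclic fibrations are just the equivalences. In Theorem \ref{thm:coeff}, by contrast, the acyclic fibrations form a large class of hypercovers. The resolution model structures originating in \cite{DKS} have cofibrations like ours, but they use cogroup objects and present a nonabelian derived $\infty$-category instead of $\cC$ itself.

\end{itemize}

Several of our tools are borrowed. Regularity is due to Cisinski \cite{Cis06}, and so in substance are Proposition \ref{prop:EZ} and the fact that a regular homotopy theory of presheaves is a localization of $\cP(A)$. The proof of Proposition \ref{prop:smith} is Smith's argument \cite{Bek00}, carried out in an $\infty$-category. Proposition \ref{prop:local} follows the pattern of \cite[Appendix A]{BF}, and the link between right properness and locally cartesian localizations is explored in \cite{GK}. The device of replacing a map of simplicial spaces by a map of simplicial sets is taken from \cite[\S 7]{MG}.

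\subsection{Conventions}

We write $\Spc$ for the $\infty$-category of spaces, and $s\cC = \Fun(\Delta^\op,\cC)$. For a small 1-category $A$, we regard $\Ahat$ as the full subcategory of \bit{discrete} objects of $\cP(A) = \Fun(A^\op,\Spc)$, and we identify $a \in A$ with the presheaf it represents. For a class $\bW$ of maps in $\cP(A)$, we write $\bW \cap \Ahat$ for its members with discrete source and target. Localizations are always taken in the $\infty$-categorical sense.

Given maps $i : K \to K'$ and $p : Y \to Z$, we write
\[ \Sq(i,p) = \Map(K,Y) \times_{\Map(K,Z)} \Map(K',Z) \]
for the space of maps $i \to p$ in the arrow $\infty$-category. We write $p \in \rlp(i)$ if $\Map(K',Y) \to \Sq(i,p)$ is surjective on $\pi_0$. We say that $p$ is \bit{right orthogonal} to $i$ if this map is an equivalence.

\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:model}, we recall model $\infty$-categories and prove an existence criterion.
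\item In \S\ref{sec:main}, we state the main theorems.
\item In \S\ref{sec:ex}, we apply them to examples.
\item In \S\ref{sec:aux}, we compare presheaves of sets with presheaves of spaces, and we state Lemma \ref{lem:key}.
\item In \S\ref{sec:fib}, we study fibrations and right properness.
\item In \S\ref{sec:proofs}, we prove the main theorems and give the counterexample.
\item In \S\ref{sec:key}, we prove Lemma \ref{lem:key}.
\end{itemize}

\section{Model $\infty$-categories and localizations}\label{sec:model}

\subsection{Recollections}

Following \cite[Definition 1.1]{MG}, a \bit{model structure} on a finitely bicomplete $\infty$-category consists of weak equivalences, cofibrations, and fibrations satisfying Quillen's two-out-of-three, retract, lifting, and factorization axioms. Lifting is understood as above, and factorizations need not be functorial. Left and right properness are defined as usual.

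Let $I$ be a set of maps in a presentable $\infty$-category. We write $I\inj = \rlp(I)$, and we write $I\cof$ for the class of maps with the left lifting property against $I\inj$. A \bit{relative $I$-cell complex} is a transfinite composite of pushouts of elements of $I$. By the small object argument \cite[Proposition 3.6]{MG}, every map is a relative $I$-cell complex followed by a map in $I\inj$. Hence $I\cof$ consists of the retracts of relative $I$-cell complexes.

We say that sets $I$ and $J$ \bit{generate} a model structure if its acyclic fibrations are $I\inj$ and its fibrations are $J\inj$. There is at most one such model structure. We will use two general results.

\begin{thm}[{\cite[Theorem 3.11]{MG}}]\label{thm:recog}
Let $\cM$ be a presentable $\infty$-category, and let $\bW$ be a wide subcategory which is closed under retracts and has the two-out-of-three property. Suppose that $I$ and $J$ are sets of maps such that
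\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $J\cof \subset I\cof \cap \bW$,
\item $I\inj \subset J\inj \cap \bW$, and
\item $J\inj \cap \bW \subset I\inj$.
\end{enumerate}
Then $I$ and $J$ generate a model structure with weak equivalences $\bW$.
\end{thm}

\begin{thm}[{dual of \cite[Theorem 7.5.18]{Cis19}}]\label{thm:cofibrant}
In a model $\infty$-category, the inclusion of the full subcategory of cofibrant objects induces an equivalence on localizations at the weak equivalences.
\end{thm}

\subsection{Localizing classes}

\begin{defn}
A class $\bW$ of maps in a presentable $\infty$-category $\cM$ is \bit{localizing} if it is the class of maps inverted by some left adjoint $\cM \to \cD$ with $\cD$ presentable.
\end{defn}

A localizing class has the two-out-of-three property. It is closed under retracts, pushouts, transfinite compositions, and all colimits in $\Fun([1],\cM)$. By \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}, it is the class of maps inverted by a unique accessible localization functor $L : \cM \to \cM$. Moreover $L\cM \simeq \cM[\bW^{-1}]$ by \cite[Proposition 5.2.7.12]{HTT}. The objects of $L\cM$ are called \bit{local}.

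\begin{prop}\label{prop:smith}
Let $\bW$ be a localizing class in $\cM$, and let $I$ be a set of maps with $I\inj \subset \bW$. Then $\cM$ has a left proper, cofibrantly generated model structure with weak equivalences $\bW$ and generating cofibrations $I$.
\end{prop}

\begin{proof}
As a full subcategory of $\Fun([1],\cM)$, the class $\bW$ is the fiber product of $\Fun([1],\cM)$ and $\cD$ over $\Fun([1],\cD)$. So it is presentable, and its inclusion preserves colimits \cite[Proposition 5.5.3.13]{HTT}. Choose a regular cardinal $\kappa$ such that $\bW$ is $\kappa$-compactly generated and each element of $I$ is $\kappa$-compact in $\Fun([1],\cM)$. Let $\bW_0$ be a set of representatives for the $\kappa$-compact objects of $\bW$. Then every square $i \to w$ with $i \in I$ and $w \in \bW$ factors through an element of $\bW_0$.

Suppose given $i : K \to K'$ in $I$, a map $w_0 : Y \to Z$ in $\bW_0$, and a homotopy class of squares $i \to w_0$. Factor the induced map as
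\[ Y \amalg_K K' \longrightarrow V \longrightarrow Z , \]
with the first map in $I\cof$ and the second in $I\inj$. The composite $j : Y \to V$ lies in $I\cof$, and it lies in $\bW$ by two-out-of-three. The given square factors as $i \to j \to w_0$. Let $J$ be the set of all the maps $j$ so obtained.

Condition (R1) holds because $I\cof \cap \bW$ is closed under pushouts, transfinite compositions, and retracts. Condition (R2) holds because $J \subset I\cof$ and $I\inj \subset \bW$. For (R3), let $p \in J\inj \cap \bW$. Any square $i \to p$ with $i \in I$ factors as $i \to j \to p$ with $j \in J$, and a filler for $j \to p$ restricts to a filler for $i \to p$. So Theorem \ref{thm:recog} applies. The model structure is left proper because $\bW$ is closed under all pushouts.
\end{proof}

\section{The statements of the main theorems}\label{sec:main}

\subsection{Varying the homotopy theory}

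Let $A$ be a small category, and fix a cofibrantly generated model structure on $\Ahat$ with weak equivalences $\bW$. Write $\gamma : \Ahat \to \cD = \Ahat[\bW^{-1}]$ for its localization. The $\infty$-category $\cD$ is presentable, and $\gamma$ carries homotopy colimits to colimits \cite[Propositions 1.3.4.22 and 1.3.4.24]{HA}.

\begin{defn}
Let $F : \cP(A) \to \cD$ be the colimit-preserving extension of $\gamma|_A$. For $K \in \Ahat$ there is a natural map
\[ \theta_K : F(K) \simeq \colim_{a \to K} \gamma(a) \longrightarrow \gamma(K) . \]
The model structure is \bit{regular} if $\theta_K$ is an equivalence for every $K$. This condition depends only on $\bW$.
\end{defn}

\begin{thm}\label{thm:extend}
Let $I$ and $J$ be sets of monomorphisms generating a model structure on $\Ahat$ with weak equivalences $\bW$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The model structure is regular.
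\item There is a localizing class $\bW'$ in $\cP(A)$ with $\bW = \bW' \cap \Ahat$.
\item The sets $I$ and $J$ generate a model structure on $\cP(A)$ whose weak equivalences form a localizing class.
\end{enumerate}
When these conditions hold, the model structure on $\cP(A)$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Its weak equivalences are created by $F$, and $F$ exhibits $\cD$ as its localization.
\item It restricts to the given model structure on $\Ahat$, and it has the same cofibrant objects.
\item It is left proper. It is right proper if and only if the given model structure is.
\item Suppose that lifting against some class of monomorphisms characterizes the fibrant objects of $\Ahat$, or characterizes the fibrations among maps with fibrant target. Then the same is true in $\cP(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove
\begin{itemize}
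\item the equivalence of (a), (b), and (c), together with (1), in \S\ref{subsec:proof-extend}, and
\item assertions (2) and (4) and the statement on right properness in Proposition \ref{prop:inherit}.
\end{itemize}
Left properness holds because a localizing class is closed under pushouts.
\end{proof}

We call this model structure on $\cP(A)$ the \bit{extension} of the given one.

\begin{notn}
A \bit{Cisinski model structure} on $\Ahat$ is a cofibrantly generated model structure whose cofibrations are all the monomorphisms. We fix a set $I_A$ of monomorphisms which generates all the monomorphisms of $\Ahat$ (see \cite[\S 1.2]{Cis06}), taking $I_\Delta = I_\KQ$. A map of $\cP(A)$ is a \bit{trivial fibration} if it lies in $I_A\inj$.

We also fix an object $E \in \Ahat$ which receives a monomorphism from $\pt \amalg \pt$ and for which $E \to \pt$ is a trivial fibration. The subobject classifier will always do. For $A = \Delta$, we take the nerve of the contractible groupoid on two objects.
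\end{notn}

We use the term \bit{Eilenberg--Zilber category} in the sense of \cite[Definition 1.3.1]{Cis19}. Examples are $\Delta$, the categories $\Theta_n$ \cite{BR}, and the category of simplices of any simplicial set.

\begin{thm}\label{thm:classify}
Let $A$ be an Eilenberg--Zilber category. Every Cisinski model structure on $\Ahat$ is regular. Passing to the extension and then to its weak equivalences gives bijections between
\begin{enumerate}[label=\textup{(\roman*)}]
\item Cisinski model structures on $\Ahat$,
\item cofibrantly generated model structures on $\cP(A)$ with cofibrations $I_A\cof$, and
\item localizing classes in $\cP(A)$ which contain $E \times a \to a$ for every $a \in A$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:EZ}. The second is proved in \S\ref{subsec:proof-classify}.
\end{proof}

For the Kan--Quillen model structure on $\sSet$, each $\gamma(\Delta^n)$ is terminal, so $F$ is geometric realization. Its extension is therefore $\sS_\KQ$, and we have recovered \cite[Theorem 4.4]{MG}, including properness.

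\subsection{Varying the coefficients}

Let $\cC$ be a presentable $\infty$-category. For $g \in \cC$ and $K \in \sSet$, let $g \odot K \in s\cC$ be the simplicial object $[n] \mapsto \coprod_{K_n} g$. For $Y \in s\cC$, put $h_gY = \Map(g,Y_\bullet) \in \sS$. Then $\Map(g \odot K,Y) \simeq \Map(K,h_gY)$, and so $p \in \rlp(g \odot i)$ if and only if $h_gp \in \rlp(i)$. Given a set $\cG$ of objects, we write
\[ I_\cG = \{ g \odot i : g \in \cG,\ i \in I_\KQ \} \qquad \text{and} \qquad J_\cG = \{ g \odot j : g \in \cG,\ j \in J_\KQ \} . \]

\begin{defn}
\leavevmode
\begin{itemize}
\item The set $\cG$ is \bit{resolving} if, whenever $p$ is a map in $s\cC$ such that $|h_gp|$ is an equivalence for all $g \in \cG$, the map $|p|$ is an equivalence in $\cC$.
\item An object $g$ is \bit{projective} if $\Map(g,-)$ preserves geometric realizations.
\item Geometric realizations in $\cC$ are \bit{universal} if $|Z \times_Q P| \to |Z| \times_Q P$ is an equivalence for every map $P \to Q$ in $\cC$ and every simplicial object $Z$ of $\cC_{/Q}$.
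\end{itemize}
\end{defn}

Every presentable $\infty$-category has a resolving set, by Lemma \ref{lem:resolving}.

\begin{thm}\label{thm:coeff}
Let $\cC$ be a presentable $\infty$-category with a resolving set $\cG$. Any set of maps containing $I_\cG$ generates the cofibrations of a left proper, cofibrantly generated model structure on $s\cC$ whose weak equivalences are created by $|{-}| : s\cC \to \cC$. Its localization is $\cC$. It is right proper if and only if geometric realizations in $\cC$ are universal, and in that case $|{-}|$ preserves every pullback of a fibration.

The model structure with generating cofibrations $I_\cG$ has the following further properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item An object $Y$ is fibrant if and only if $Y \to \const|Y|$ lies in $I_\cG\inj$.
\item Suppose that geometric realizations are universal. A map $p : Y \to Z$ is a fibration if and only if $p \in J_\cG\inj$ and, for each $g \in \cG$, the square
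\[ \begin{tikzcd}
{|h_gY|} \arrow{r} \arrow{d} & {\Map(g,|Y|)} \arrow{d} \\
{|h_gZ|} \arrow{r} & {\Map(g,|Z|)}
\end{tikzcd} \]
is a pullback.
\item If every $g \in \cG$ is projective, then the model structure is proper and is generated by $I_\cG$ and $J_\cG$. Conversely, if every $g \in \cG$ is compact and the model structure is generated by $I_\cG$ and $J_\cG$, then every $g \in \cG$ is projective.
\end{enumerate}
\end{thm}

The proof is given in \S\ref{subsec:proof-coeff}. The case $\cC = \Spc$ and $\cG = \{\pt\}$ is once again Mazel-Gee's theorem.

The two generalizations can be made simultaneously. In the next statement, $\otimes$ is the tensor product of presentable $\infty$-categories, and $g \odot K$ is defined for $K \in \Ahat$ by the same formula as before. Recall that $\cG$ is \bit{dense} if the restricted Yoneda functor $\cC \to \cP(\cG)$ is fully faithful, where $\cG$ is viewed as a full subcategory.

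\begin{prop}\label{prop:both}
Suppose that the conditions of Theorem \ref{thm:extend} hold, and let $\cG$ be a dense set of objects in a presentable $\infty$-category $\cC$. Then $\Fun(A^\op,\cC) \simeq \cC \otimes \cP(A)$ has a left proper, cofibrantly generated model structure with generating cofibrations $\{ g \odot i : g \in \cG,\ i \in I \}$. Its weak equivalences are created by $\cC \otimes F$, and its localization is $\cC \otimes \cD$.
\end{prop}

This too is proved in \S\ref{subsec:proof-coeff}.

\section{Examples}\label{sec:ex}

\subsection{Examples of extensions}

Let $\ac : \sS \to \Cati$ be the colimit-preserving functor with $\ac(\Delta^n) = [n]$. Its right adjoint $N$ sends an $\infty$-category to its complete Segal space (see \cite{JT}).

\begin{cor}\label{cor:joyal}
The $\infty$-category $\sS$ has a left proper, cofibrantly generated \bit{Joyal model structure}, with generating cofibrations $I_\KQ$ and with weak equivalences created by $\ac$. Its localization is $\Cati$, and $\sS_\KQ$ is a left Bousfield localization of it. For $Y \in \sS$, the following are equivalent:
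\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is fibrant;
\item $Y_n \to \Map(\Lambda^n_i,Y)$ is surjective on $\pi_0$ whenever $0 < i < n$;
\item the unit $Y \to N(\ac Y)$ is a trivial fibration.
\end{enumerate}
A map with fibrant target is a fibration if and only if it has the right lifting property against the inner horn inclusions and against $\Delta^0 \to E$.
\end{cor}

\begin{proof}
The Joyal model structure on $\sSet$ is regular by Theorem \ref{thm:classify}, so Theorem \ref{thm:extend} applies, with $F = \ac$. Its fibrant objects and its fibrations with fibrant target are characterized by the stated lifting properties \cite[\S 3.6]{Cis19}, so Theorem \ref{thm:extend}(4) gives the same characterizations in $\sS$. Since $\ac$ is a localization, the associated localization functor is $L = N \circ \ac$. Hence (i) and (iii) are equivalent by Proposition \ref{prop:local}(1). Finally, $\sS_\KQ$ has the same cofibrations, and it has more weak equivalences because $|{-}|$ factors through $\ac$.
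\end{proof}

\begin{rem}
This is the model structure predicted in \cite[\S 2.3]{MG}. The left Bousfield localization is proposed there with the ``weak'' model structure of Example \ref{ex:medium} as its target. The identity is indeed a left Quillen functor to that model structure, but it is $\sS_\KQ$ which has the same cofibrations.
\end{rem}

\begin{ex}
Theorem \ref{thm:classify} applies in the same way to Ara's model structure for $n$-quasi-categories on $\widehat{\Theta}_n$ \cite{Ara}. It also applies to the covariant model structure on $\sSet_{/S}$, for any simplicial set $S$.
\end{ex}

\begin{ex}\label{ex:test}
If $A$ is a local test category, then $\Ahat$ has a Cisinski model structure whose weak equivalences are the maps inverted by $\colim : \cP(A) \to \Spc$ \cite{Cis06}. So condition (b) holds, and the extension is Clough's model structure.
\end{ex}

\begin{ex}
Beke \cite{Bek10} shows that for each $k \geq 0$, the subdivided sets $\sd^k I_\KQ$ and $\sd^k J_\KQ$ generate a model structure on $\sSet$ with the usual weak equivalences, and that the fibrations increase strictly with $k$. These model structures are regular, since regularity depends only on $\bW$. Their extensions have the same weak equivalences as $\sS_\KQ$, and so they are proper by Proposition \ref{prop:local}(2). By Lemma \ref{lem:resolve}, for $k \geq 1$ they have strictly more fibrations than $\sS_\KQ$.
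\end{ex}

\begin{ex}
Consider the operadic model structure on dendroidal sets \cite{CM}, whose cofibrations are the normal monomorphisms. We claim that it is regular.

A normal dendroidal set is built by attaching representables along their boundaries, which are normal of smaller dimension. By induction and Lemma \ref{lem:discrete}, the map $\theta_K$ is an equivalence for normal $K$. Now choose an acyclic fibration $R \to \pt$ with $R$ normal. For every $K$, the object $R \times K$ is normal and $R \times K \to K$ is an acyclic fibration. It follows that $F$ inverts this projection when $K$ is representable, and hence for all $K$ by passage to colimits. So $\theta_K$ is identified with the equivalence $\theta_{R \times K}$.

We obtain a model structure on the $\infty$-category of dendroidal spaces. It presents $\infty$-operads, and its fibrant objects are those with fillers for inner horns.
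\end{ex}

\subsection{Examples of coefficients}

\begin{lem}\label{lem:resolving}
A set $\cG$ of objects of a presentable $\infty$-category $\cC$ is resolving in each of the following cases.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The set $\cG$ is dense. For instance, $\cG$ may consist of representatives of the $\kappa$-compact objects, for $\kappa$ large.
\item The $\infty$-category $\cC$ is stable, and $\cG$ is a set of compact generators closed under desuspension.
\item There is a conservative right adjoint $U : \cC \to \cC'$ which preserves geometric realizations, with $\cC'$ presentable, and $\cG$ is the image of a resolving set of $\cC'$ under the left adjoint.
\end{enumerate}
In case \textup{(3)}, if geometric realizations are universal in $\cC'$ then they are universal in $\cC$.
\end{lem}

\begin{proof}
For (1), let $h : \cC \to \cP(\cG)$ be the restricted Yoneda functor and $\lambda$ its left adjoint. Since $\lambda h \simeq \id$, we have $|p| \simeq \lambda|hp|$, and $|hp|$ is computed objectwise.

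For (2), write $\map$ for the mapping spectrum. Every spectrum $X$ is naturally the colimit of the spectra $\Sigma^{-k}\Sigma^\infty\Omega^\infty\Sigma^kX$, and geometric realizations of pointed spaces are computed on underlying spaces. As $g$ is compact, we obtain natural equivalences
\[ \map(g,|Y|) \simeq |\map(g,Y_\bullet)| \simeq \colim_k \Sigma^{-k}\Sigma^\infty |h_{\Sigma^{-k}g}Y| . \]
The claim follows, since the functors $\map(g,-)$ are jointly conservative.

For (3), the hypothesis on $p$ implies by adjunction that $|Up| \simeq U|p|$ is an equivalence. The final assertion holds because $U$ is conservative and preserves both pullbacks and geometric realizations.
\end{proof}

\begin{ex}
Geometric realizations are universal in any presentable stable $\infty$-category. So simplicial spectra admit a proper Kan--Quillen model structure, with generating cofibrations $S^k \odot \partial\Delta^n \to S^k \odot \Delta^n$ for $k \in \bbZ$ and $n \geq 0$.

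Lemma \ref{lem:resolving}(3) then gives a proper model structure on simplicial $\mathcal{O}$-algebras in spectra, for any one-colored $\infty$-operad $\mathcal{O}$ (see \cite[Chapter 3]{HA} for the hypotheses on $U$). Its cell complexes are levelwise free on sums of spheres. Model structures of both kinds are asked for in \cite[\S 2.3]{MG}.
\end{ex}

\begin{ex}
For any $\infty$-topos $\mathcal{X}$, hypercomplete or not, a dense set of objects determines a proper model structure on $s\mathcal{X}$ presenting $\mathcal{X}$. Proposition \ref{prop:both} also gives a Joyal model structure on $s\mathcal{X}$, presenting $\mathcal{X} \otimes \Cati$.
\end{ex}

\begin{ex}\label{ex:medium}
Take $\cC = \Spc$ and $\cG = \{\pt, S^1, S^2, \ldots\}$. This set is resolving because it contains $\pt$. Then $I_\cG$ is the set of generating cofibrations of the proposed ``medium'' Kan--Quillen model structure of \cite[\S 2.3]{MG}, and the proposed ``weak'' set contains $I_\cG$. So both model structures exist and are proper.

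On the other hand, $S^1$ is compact but not projective: $\Map(S^1,-)$ does not preserve the realization of the simplicial set $\partial\Delta^2$. By Theorem \ref{thm:coeff}(3), the candidate $J_\cG$ mentioned in \cite[\S 2.3]{MG} does \textit{not} generate the acyclic cofibrations of the medium model structure. Nor can it generate those of the weak one, which has at least as many.
\end{ex}

\begin{ex}
Let $\mathcal{T}$ be a small $\infty$-category with $\kappa$-small coproducts, and let $\cC \subset \cP(\mathcal{T})$ consist of the presheaves taking these to products. Thus $\cC$ is the $\infty$-category of models of a $\kappa$-ary algebraic theory. Let $\cG$ be the dense set of representables. These need not be projective (see \cite{BP}). Nevertheless, $Y \in s\cC$ is fibrant if and only if each $h_gY$ is fibrant in $\sS_\KQ$.

Necessity holds because $J_\cG$ consists of acyclic cofibrations. For sufficiency, each $h_gY \to \const|h_gY|$ is a trivial fibration by Proposition \ref{prop:local}(1), and products of trivial fibrations are trivial fibrations. Hence $g \mapsto |h_gY|$ takes $\kappa$-small coproducts to products, and so it is the realization of $Y$ in $\cC$. Now apply Theorem \ref{thm:coeff}(1).
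\end{ex}

\section{Auxiliary results on presheaves of sets and of spaces}\label{sec:aux}

Throughout this section, $A$ is a small category.

\begin{lem}\label{lem:discrete}
The inclusion $\Ahat \subset \cP(A)$ preserves limits, coproducts, filtered colimits, and pushouts along monomorphisms. Let $I$ be a set of monomorphisms of $\Ahat$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A map in $I\cof$ with discrete source has discrete target.
\item A map of $\Ahat$ lies in $I\inj$, or in $I\cof$, as computed in $\Ahat$ if and only if it does so as computed in $\cP(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence holds for $\mathrm{Set} \subset \Spc$, and limits and colimits of presheaves are objectwise. So relative $I$-cell complexes with a given discrete source are the same in $\Ahat$ and in $\cP(A)$. By the retract argument, in either setting a map $K \to Y$ in $I\cof$ is a retract under $K$ of a relative $I$-cell complex. Since retracts of discrete objects are discrete, this proves (1) and the second half of (2). The first half of (2) holds because the inclusion is full.
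\end{proof}

In particular, a trivial fibration has the right lifting property against every monomorphism of $\Ahat$. Applying the small object argument to $\emptyset \to Z$, we also see that every $Z \in \cP(A)$ receives a trivial fibration from a discrete object.

\begin{defn}
A \bit{discrete resolution} of a map $p : Y \to Z$ in $\cP(A)$ is a square
\[ \begin{tikzcd}
Y' \arrow{r} \arrow{d}[swap]{p'} & Y \arrow{d}{p} \\
Z' \arrow{r} & Z
\end{tikzcd} \]
in which $Y'$ and $Z'$ are discrete, and both $Z' \to Z$ and $Y' \to Y \times_Z Z'$ are trivial fibrations.
\end{defn}

Any trivial fibration $Z' \to Z$ with discrete source extends to a discrete resolution of $p$. Note that $Y' \to Y$ is then a trivial fibration as well.

\begin{lem}\label{lem:resolve}
Let $p'$ be a discrete resolution of $p$, and let $i : K \to K'$ be a monomorphism of $\Ahat$. Then $p \in \rlp(i)$ if and only if $p' \in \rlp(i)$.
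\end{lem}

\begin{proof}
The map $p'$ is a trivial fibration followed by a pullback of $p$, which gives one direction. For the other, consider a square $i \to p$. Lift $K' \to Z$ to $Z'$, and then lift the resulting map $K \to Y \times_Z Z'$ to $Y'$. This factors the square through $p'$, and a filler for $i \to p'$ gives a filler for $i \to p$.
\end{proof}

The next result is what connects lifting properties to colimits. We prove it in \S\ref{sec:key}.

\begin{lem}\label{lem:key}
Let $I$ be a set of monomorphisms of $\Ahat$. Every map in $I\inj$ is the colimit in $\Fun([1],\cP(A))$ of a simplicial diagram of maps in $I\inj \cap \Ahat$.
\end{lem}

\begin{cor}\label{cor:key}
A localizing class in $\cP(A)$ which contains $I\inj \cap \Ahat$ contains $I\inj$. In particular, $|{-}| : \sS \to \Spc$ inverts all trivial fibrations.
\end{cor}

\begin{proof}
Localizing classes are closed under colimits in $\Fun([1],\cP(A))$, and trivial fibrations of simplicial sets are weak homotopy equivalences.
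\end{proof}

\begin{prop}\label{prop:EZ}
If $A$ is an Eilenberg--Zilber category, then every Cisinski model structure on $\Ahat$ is regular.
\end{prop}

\begin{proof}
Consider coproducts, pushouts along monomorphisms, and sequential colimits along monomorphisms in $\Ahat$. They are homotopy colimits, because all objects are cofibrant, so $\gamma$ preserves them. By Lemma \ref{lem:discrete}, so does $F|_{\Ahat}$. Hence the class of $K$ for which $\theta_K$ is an equivalence is closed under these three constructions, and it contains the representables. By skeletal induction \cite[Corollary 1.3.10]{Cis19}, any such class contains every presheaf.
\end{proof}

\section{Fibrancy, fibrations, and right properness}\label{sec:fib}

\subsection{Properties inherited from presheaves of sets}

\begin{prop}\label{prop:inherit}
Let $I$ and $J$ be sets of monomorphisms of $\Ahat$ which generate model structures on both $\Ahat$ and $\cP(A)$.
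\begin{enumerate}[label=\textup{(\arabic*)}]
\item The model structure on $\cP(A)$ restricts to the one on $\Ahat$, and they have the same cofibrant objects. The inclusion induces an equivalence on localizations.
\item One of them is right proper if and only if the other is.
\item Suppose that lifting against a class $\Lambda$ of monomorphisms characterizes the fibrant objects of $\Ahat$, or characterizes the fibrations among maps with fibrant target. Then the same is true in $\cP(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use throughout that trivial fibrations lie in $I\inj$, and so are acyclic fibrations.

(1) Lemma \ref{lem:discrete} handles the cofibrations, fibrations, acyclic fibrations, and cofibrant objects. Factor a map $f$ of $\Ahat$ as a relative $J$-cell complex followed by a map $q \in J\inj$. In either model structure, $f$ is a weak equivalence if and only if $q \in I\inj$. So the weak equivalences agree. The last assertion now follows from Theorem \ref{thm:cofibrant}.

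(2) The inclusion preserves pullbacks, so right properness passes from $\cP(A)$ to $\Ahat$. Conversely, suppose that $\Ahat$ is right proper. Let $X \to Z$ be a weak equivalence and $Y \to Z$ a fibration in $\cP(A)$. Choose discrete resolutions $X' \to Z'$ and $Y' \to Z'$ using the same trivial fibration $Z' \to Z$. These are respectively a weak equivalence and a fibration, so the top map in
\[ \begin{tikzcd}
X' \times_{Z'} Y' \arrow{r} \arrow{d} & Y' \arrow{d} \\
X \times_Z Y \arrow{r} & Y
\end{tikzcd} \]
is a weak equivalence. The vertical maps are composites of pullbacks of trivial fibrations. Hence the bottom map is a weak equivalence.

(3) Let $p : Y \to Z$ have fibrant target, and let $p' : Y' \to Z'$ be a discrete resolution. Then $Z'$ is fibrant, and if $Z = \pt$ we may take $Z' = \pt$. By Lemma \ref{lem:resolve}, the map $p$ is a fibration if and only if $p'$ is, and $p \in \rlp(\Lambda)$ if and only if $p' \in \rlp(\Lambda)$. Both claims follow.
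\end{proof}

\subsection{Fibrations and local objects}

\begin{lem}\label{lem:cancel}
Let $c : Y \to P$ and $q : P \to Z$ be maps, with $q$ right orthogonal to $j : K \to K'$. Then $c \in \rlp(j)$ if and only if $qc \in \rlp(j)$.
\end{lem}

\begin{proof}
The map $\Sq(j,c) \to \Sq(j,qc)$ is a pullback of the equivalence $\Map(K',P) \to \Sq(j,q)$, and it is compatible with the maps from $\Map(K',Y)$.
\end{proof}

Let $\bW$ be a localizing class in $\cM$, with localization functor $L$. As in \cite{GK}, we call $L$ \bit{locally cartesian} if $Z \times_Q P \to LZ \times_Q P$ lies in $\bW$ for every map $P \to Q$ of local objects and every map $Z \to Q$. For a map $p : Y \to Z$, we write
\[ c_p : Y \longrightarrow Z \times_{LZ} LY \]
for the induced map.

\begin{prop}\label{prop:local}
Suppose that $\cM$ has a model structure whose weak equivalences are the localizing class $\bW$.
\begin{enumerate}[label=\textup{(\arabic*)}]
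\item An object $Y$ is fibrant if and only if $Y \to LY$ is an acyclic fibration.
\item The model structure is right proper if and only if $L$ is locally cartesian.
\item If $L$ is locally cartesian, then $p$ is a fibration if and only if $c_p$ is an acyclic fibration. Moreover, $L$ preserves every pullback of a fibration.
\end{enumerate}
\end{prop}

\begin{proof}
A map of local objects is right orthogonal to $\bW$, and hence so is any pullback of such a map. In particular, these maps are fibrations. By Lemma \ref{lem:cancel}, it follows that $p$ is a fibration if and only if $c_p$ is. Taking $Z = \pt$ proves (1).

The map $Z \times_Q P \to LZ \times_Q P$ is the pullback of $Z \to LZ$ along $LZ \times_Q P \to LZ$, which is a map of local objects and so a fibration. Thus right properness implies that $L$ is locally cartesian.

Now suppose that $L$ is locally cartesian. Then $Z \times_{LZ} LY \to LY$ lies in $\bW$, so $c_p \in \bW$ for every $p$. This proves the first half of (3). Let $p$ be a fibration and $X \to Z$ any map, and consider
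\[ X \times_Z Y \longrightarrow X \times_{LZ} LY \longrightarrow LX \times_{LZ} LY . \]
The first map is a pullback of the acyclic fibration $c_p$. The second lies in $\bW$ by assumption, and its target is local. So $L(X \times_Z Y) \simeq LX \times_{LZ} LY$, which completes (3). If $X \to Z$ lies in $\bW$, it follows that $X \times_Z Y \to Y$ does too, which completes (2).
\end{proof}

\section{The proofs of the main theorems}\label{sec:proofs}

\subsection{The extension theorem}\label{subsec:proof-extend}

We prove the equivalence of the three conditions of Theorem \ref{thm:extend}, along with assertion (1).

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Let $\bW'$ be the class of maps inverted by $F$. Regularity says that $F|_{\Ahat} \simeq \gamma$, and the maps inverted by $\gamma$ are exactly the weak equivalences. So $\bW' \cap \Ahat = \bW$.
\end{proof}

\begin{proof}[Proof that \textup{(b)} implies \textup{(c)}]
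We verify the conditions of Theorem \ref{thm:recog} for $\bW'$.

By Lemma \ref{lem:discrete} we have $J \subset I\cof \cap \bW'$ in $\cP(A)$. This class is closed under pushouts, transfinite compositions, and retracts, which gives (R1).

Since $J \subset I\cof$, we have $I\inj \subset J\inj$. Since $I\inj \cap \Ahat \subset \bW \subset \bW'$, Corollary \ref{cor:key} shows that $I\inj \subset \bW'$. This gives (R2). In particular, $\bW'$ contains the trivial fibrations.

For (R3), let $p \in J\inj \cap \bW'$, and choose a discrete resolution $p'$. By two-out-of-three, $p' \in \bW' \cap \Ahat = \bW$. By Lemma \ref{lem:resolve}, $p' \in J\inj$. So $p'$ is an acyclic fibration of $\Ahat$, that is, $p' \in I\inj$. Applying Lemma \ref{lem:resolve} again gives $p \in I\inj$.
\end{proof}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)} and \textup{(1)}]
Let $\bW'$ be the class of weak equivalences of $\cP(A)$. Proposition \ref{prop:inherit}(1) identifies $\cP(A)[\bW'^{-1}]$ with $\cD$, in such a way that the localization functor $F' : \cP(A) \to \cD$ restricts to $\gamma$. As $\bW'$ is localizing, $F'$ preserves colimits and inverts exactly $\bW'$. It agrees with $F$ on $A$, so $F' \simeq F$. This proves (1). Each $K \in \Ahat$ is the colimit in $\cP(A)$ of the representables mapping to it. Applying $F'$ to this colimit shows that $\theta_K$ is an equivalence.
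\end{proof}

\subsection{The classification}\label{subsec:proof-classify}

Recall from \cite[\S 1.4]{Cis06} that an \bit{$A$-localizer} is a class of maps in $\Ahat$ which has the two-out-of-three property, contains the trivial fibrations, and whose monomorphisms are closed under pushouts and transfinite compositions. Cisinski proves there that the smallest $A$-localizer containing a given \textit{set} of maps is the class of weak equivalences of a Cisinski model structure.

\begin{proof}[Proof of the bijections in Theorem \ref{thm:classify}]
We proceed in steps.

\begin{enumerate}

\item By Proposition \ref{prop:EZ} and Theorem \ref{thm:extend}, a Cisinski model structure has an extension. This has cofibrations $I_A\cof$ and weak equivalences created by $F$, so it does not depend on the choice of generators. It restricts to the original model structure. We thus have an injection from (i) to (ii).

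\item Consider a model structure as in (ii), with weak equivalences $\bV$ and generating acyclic cofibrations $J$. By Lemma \ref{lem:discrete}, the class $\bV \cap \Ahat$ is an $A$-localizer. Choose a discrete resolution $j'$ of each $j \in J$, and let $\bW$ be the smallest $A$-localizer containing all the $j'$. Then $\bW \subset \bV \cap \Ahat$. Let $\bW'$ be the weak equivalences of the extension of the Cisinski model structure determined by $\bW$.

Both $\bV$ and $\bW'$ contain the trivial fibrations, so membership in either class can be tested on a discrete resolution. Hence $J \subset \bW' \subset \bV$. The two model structures have the same cofibrations, and so $J\cof \subset \bW'$. Every map in $\bV$ is a map in $J\cof$ followed by a trivial fibration, so $\bV = \bW'$. Thus the map from (i) to (ii) is a bijection.

\item A model structure as in (ii) is determined by its weak equivalences. By the previous step these form a localizing class, and this class contains the trivial fibrations $E \times a \to a$. We thus have an injection from (ii) to (iii).

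\item Let $\bW'$ be as in (iii). Since $E \times (-)$ preserves colimits, $\bW'$ contains $E \times K \to K$ for every $K$. Let $p : K \to K'$ be a trivial fibration in $\Ahat$, and choose a section $s$. Lifting against the monomorphism $K \amalg K \to E \times K$ gives a map $E \times K \to K$ which restricts to $\id_K$ and to $sp$ on the two ends. The two ends are sections of a map in $\bW'$, so they become homotopic in the localization. Hence $s$ becomes inverse to $p$ there, and $p \in \bW'$. By Corollary \ref{cor:key} we have $I_A\inj \subset \bW'$, and Proposition \ref{prop:smith} produces a model structure as in (ii) with weak equivalences $\bW'$.
\qedhere

\end{enumerate}
\end{proof}

\subsection{General coefficients}\label{subsec:proof-coeff}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
The functor $\const : \cC \to s\cC$ is fully faithful, because $\Delta^\op$ is weakly contractible. So the class $\bW$ of maps inverted by $|{-}|$ is localizing, with $L = \const|{-}|$ and with localization $\cC$.

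Let $p \in I_\cG\inj$. Then each $h_gp$ is a trivial fibration, so $|h_gp|$ is an equivalence by Corollary \ref{cor:key}. As $\cG$ is resolving, $p \in \bW$. Enlarging $I_\cG$ only shrinks the class of injectives, so Proposition \ref{prop:smith} provides all of the asserted model structures. By definition, $L$ is locally cartesian exactly when geometric realizations are universal. The statements on properness and pullbacks, and assertion (1), now follow from Proposition \ref{prop:local}.

We prove (2). By Proposition \ref{prop:local}(3), the map $p$ is a fibration if and only if for each $g \in \cG$ the map
\[ h_gc_p : h_gY \longrightarrow h_gZ \times_{\const\Map(g,|Z|)} \const\Map(g,|Y|) \]
is an acyclic fibration in $\sS_\KQ$. The projection from its target to $h_gZ$ is pulled back from a map of constant simplicial spaces, so it is right orthogonal to $J_\KQ$. By Lemma \ref{lem:cancel}, $h_gc_p$ is a fibration if and only if $h_gp \in J_\KQ\inj$. Since colimits in $\Spc$ are universal, the target realizes to $|h_gZ| \times_{\Map(g,|Z|)} \Map(g,|Y|)$. So $h_gc_p$ is a weak equivalence if and only if the square in (2) is a pullback.

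We turn to (3). Suppose that every $g \in \cG$ is projective. Applying the resolving condition to constant objects shows that the functors $\Map(g,-)$ are jointly conservative. They preserve pullbacks and geometric realizations, so geometric realizations in $\cC$ are universal. The horizontal maps in the square of (2) are equivalences, so the fibrations are exactly $J_\cG\inj$.

Conversely, suppose that every $g \in \cG$ is compact and that the fibrations are $J_\cG\inj$. For $Y \in s\cC$, define
\[ (\Ex Y)_n = \lim_{\Delta^m \to \sd\Delta^n} Y_m , \]
and let $\Ex^\infty Y$ be the colimit of the sequence $Y \to \Ex Y \to \Ex^2 Y \to \cdots$ induced by the last vertex maps. The functor $h_g$ preserves limits and filtered colimits, so $h_g\Ex^\infty Y \simeq \Ex^\infty h_gY$. For $X \in \sS$, it is shown in \cite[\S 6.3]{MG} that $\Ex^\infty X$ is fibrant in $\sS_\KQ$ and that $X \to \Ex^\infty X$ is a weak equivalence. Consider the square
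\[ \begin{tikzcd}
{|h_gY|} \arrow{r} \arrow{d} & {\Map(g,|Y|)} \arrow{d} \\
{|h_g\Ex^\infty Y|} \arrow{r} & {\Map(g,|\Ex^\infty Y|) .}
\end{tikzcd} \]
The left map is an equivalence for every $g \in \cG$. Hence so is the right map, because $\cG$ is resolving. The object $\Ex^\infty Y$ lifts against $J_\cG$ and so is fibrant. By (1) and Corollary \ref{cor:key}, the bottom map is an equivalence. Therefore the top map is an equivalence, and $g$ is projective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:both}]
The functor $\cC \otimes F$ is a localization, since $F$ is. By Proposition \ref{prop:smith}, it suffices to show that it inverts any map $p$ lifting against all the $g \odot i$.

Let $h : \cC \to \cP(\cG)$ be the restricted Yoneda functor and $\lambda$ its left adjoint. Regard $hp$ as a map in $\cP(\cG) \otimes \cP(A) \simeq \Fun(\cG^\op,\cP(A))$. It lies objectwise in $I\inj$, so it is inverted by $\cP(\cG) \otimes F$, which is postcomposition with $F$. Since $p \simeq (\lambda \otimes \cP(A))(hp)$ and
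\[ (\cC \otimes F) \circ (\lambda \otimes \cP(A)) \simeq (\lambda \otimes \cD) \circ (\cP(\cG) \otimes F) , \]
the map $p$ is inverted by $\cC \otimes F$.
\end{proof}

\subsection{A model structure which does not extend}

For a model structure which is not regular, Theorem \ref{thm:extend} rules out only those extensions whose weak equivalences are localizing. We do not characterize the remaining cases, but we show that there may be no extension of any kind.

\begin{prop}\label{prop:counter}
There is a small category $A$ and a Cisinski model structure on $\Ahat$ whose generating sets do not generate a model structure on $\cP(A)$.
\end{prop}

\begin{proof}
Let $T$ be the category obtained from the one-object groupoid $B\bbZ$ by adjoining a terminal object, and put $A = T^\op \times \Delta$. An object $X$ of $\cP(A) = \Fun(T,\sS)$ is a simplicial space $X^+$ with a $\bbZ$-action, together with an invariant map $X^+ \to X^-$. Let $\Gamma : \cP(A) \to \sS$ be the limit over $T$, so that
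\[ \Gamma X \simeq (X^+)^{h\bbZ} \times_{(X^-)^{S^1}} X^- , \]
with all limits taken levelwise. The left adjoint of $\Gamma$ takes $I_\KQ$ to monomorphisms of $\Ahat$, so $\Gamma$ preserves trivial fibrations.

For discrete $X$, the object $\Gamma X$ is the simplicial set of fixed points of $X^+$. So $\Gamma : \Ahat \to \sSet$ preserves monomorphisms and filtered colimits. It also preserves pushouts along monomorphisms, because monomorphisms of $\bbZ$-sets are complemented. By Smith's theorem, in the form of \cite[Corollary A.2.6.12 and Proposition A.2.6.13]{HTT}, there is a Cisinski model structure on $\Ahat$ whose weak equivalences are the maps that $\Gamma$ takes to weak homotopy equivalences.

Suppose that its generating sets generate a model structure on $\cP(A)$. By Proposition \ref{prop:inherit}(1) and passage to discrete resolutions, a map $p$ is then a weak equivalence if and only if $|\Gamma p|$ is an equivalence. We will find a pushout of an acyclic cofibration which fails this test.

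For a map $u : U \to V$ in $\sS$, let $\langle U \to V \rangle \in \cP(A)$ be its restriction along the functor $T \to [1]$ collapsing $B\bbZ$ to $0$. Suppose that $U$ is discrete. The fiber of the inclusion of constant loops $V_n \to V_n^{S^1}$ over a constant loop is a double loop space of $V_n$, so
\[ (\Gamma\langle U \to V \rangle)_n \simeq \coprod_{x \in U_n} \Omega^2(V_n,u(x)) . \]
In particular, $\langle \Delta^{\{0\}} \to \Delta^1 \rangle \to \langle \Delta^1 \xrightarrow{\id} \Delta^1 \rangle$ is an acyclic cofibration. Now put
\[ V = \Delta^1 \amalg_{\Delta^{\{1\}}} \const K(\bbZ,2) . \]
Pushing this acyclic cofibration out along $\langle \Delta^{\{0\}} \to \Delta^1 \rangle \to \langle \Delta^{\{0\}} \to V \rangle$ gives the map $\langle \Delta^{\{0\}} \to V \rangle \to \langle \Delta^1 \to V \rangle$. By the formula above, $\Gamma$ takes this map to
\[ \Delta^{\{0\}} \longrightarrow \Delta^1 \amalg_{\Delta^{\{1\}}} \const\bbZ . \]
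The source is connected and the target is not, which is a contradiction.
\end{proof}

\section{The proof of Lemma \ref{lem:key}}\label{sec:key}

It remains to prove Lemma \ref{lem:key}. The point is that for a Kan fibration, surjectivity on $\pi_0$ implies surjectivity in every simplicial degree.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $p : Y \to Z$ lie in $I\inj$. We proceed in steps.

\begin{enumerate}

\item We present $\cP(A)$ by the injective model structure on the 1-category $s\Ahat$ of simplicial presheaves \cite[Propositions A.2.8.2 and 4.2.4.4]{HTT}. This is a simplicial model category whose cofibrations are the monomorphisms. Choose a fibration $\mathtt{p} : \mathtt{Y} \to \mathtt{Z}$ between fibrant objects which presents $p$. Write $\mathtt{p}_n : \mathtt{Y}_n \to \mathtt{Z}_n$ for the map of $\Ahat$ obtained in simplicial degree $n$.

\item An object $K \in \Ahat$, viewed as a constant simplicial object, is cofibrant and presents $K \in \cP(A)$. So the simplicial hom $\underline{\hom}(K,\mathtt{Y})$ is a Kan complex presenting $\Map(K,Y)$. Its set of $n$-simplices is $\hom_{\Ahat}(K,\mathtt{Y}_n)$. The same holds for $\mathtt{Z}$.

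\item Let $i : K \to K'$ lie in $I$. Since $i$ is a cofibration and $\mathtt{p}$ is a fibration, the map
\[ \varphi : \underline{\hom}(K',\mathtt{Y}) \longrightarrow \underline{\hom}(K,\mathtt{Y}) \times_{\underline{\hom}(K,\mathtt{Z})} \underline{\hom}(K',\mathtt{Z}) \]
is a Kan fibration. Its target is a pullback of Kan complexes along a Kan fibration, and so is a homotopy pullback. Thus $\varphi$ presents $\Map(K',Y) \to \Sq(i,p)$, which is surjective on $\pi_0$ by hypothesis.

\item By path lifting, $\varphi$ is surjective on vertices. By lifting against the anodyne map $\Delta^{\{0\}} \to \Delta^n$, it is then surjective on $n$-simplices for every $n$. In view of step (2), this says precisely that $\mathtt{p}_n \in \rlp(i)$. So each $\mathtt{p}_n$ lies in $I\inj \cap \Ahat$.

\item A simplicial set is naturally the homotopy colimit over $\Delta^\op$ of its sets of simplices. Applying this at each object of $A$, we conclude that $p \simeq \colim_{[n] \in \Delta^\op} \mathtt{p}_n$ in $\Fun([1],\cP(A))$.
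\qedhere

\end{enumerate}
\end{proof}

\end{document}
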